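\documentclass[reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\free}{\mathrm{free}}
\newcommand{\corr}[1]{\langle #1\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[Ising spin correlations by summation by parts]{Conformal Invariance of Ising Spin Correlations by Summation by Parts}
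\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Chelkak, Hongler and Izyurov that the multi-point spin correlations of the critical Ising model converge to explicit conformally covariant limits in every bounded simply connected domain. The proof uses no discrete potential theory and does not pass through the convergence of a discrete observable. It combines correlation inequalities, one summation by parts, and the square-root construction of the Riemann map.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

The planar Ising model is the basic test case for the prediction of Belavin, Polyakov and Zamolodchikov \cite{BPZ} that critical lattice models have conformally invariant scaling limits. For the spin field this prediction comes with exact formulae \cite{BG}. In the \emph{full plane}, the diagonal two-point function was computed by Wu \cite{MW}, and multi-point functions were treated by Dub\'edat \cite{Dub1,Dub2}. In \emph{domains with boundary}, Smirnov \cite{Smi} and Chelkak and Smirnov \cite{CS} proved that fermionic observables converge. Building on their methods, Chelkak, Hongler and Izyurov \cite{CHI} established the predicted limits of all spin correlations with $+$ boundary conditions in an arbitrary bounded simply connected domain.

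That proof was streamlined in \cite{CIM,CHI2}, where a Cauchy formula for spinors replaces the original analysis near the branching points. This is the simplest proof known to us and the closest to ours. Both versions first show that a discrete holomorphic spinor converges. For this they use Smirnov's primitive of its square, the sub- and superharmonicity of this primitive, a regularity theory, harmonic measure estimates near a rough boundary, a compactness argument, and uniqueness for a Riemann boundary value problem. The limit is then made explicit by a separate computation. Another route to conformal covariance goes through the convergence of random-cluster loop ensembles \cite{CF,Mah}, which itself rests on the theory of fermionic observables.

In this paper we prove the theorem of \cite{CHI} without any of the tools just listed. Three observations make this possible.
\begin{itemize}
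\item Griffiths' inequalities and self-duality bound the spinor observable \emph{everywhere} by a constant times the spin correlation.
\item In a polygon, this crude bound is all that one needs in order to sum the observable by parts against an explicit holomorphic function. The error is controlled by Taylor's formula.
\item Correlations are monotone in the domain, so a rough boundary need not be analyzed at all. Polygons approximate it from inside. A slit domain cannot be approximated from outside by planar polygons, but it can be by \emph{branched covers} of a square.
\end{itemize}

Several ingredients are borrowed. The plan of integrating a logarithmic derivative, and of fixing the normalization by comparing free and $+$ boundary conditions and by the GHS inequality, is that of \cite{CHI}. The observable is a Kadanoff--Ceva correlator \cite{KC}, taken in the form used in \cite{CIM}; for its linear relations see also \cite{Mer}. The full-plane kernel comes from \cite{Dub2,CIM} and is built from discrete exponentials as in \cite{Ken}. Its pairing with the observable is the Cauchy formula of \cite{CIM}, and the underlying bilinear identity is the polarization of Smirnov's \cite{Smi}. Our formula for the continuous spinor is of the kind suggested by bosonization, cf.\ \cite[Section~7]{CHI2} and \cite{BIVW}. The covers come from the Carath\'eodory--Koebe proof of the Riemann mapping theorem \cite[Chapter~8]{Rem}. We have not seen the three observations above used for this problem.

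\subsection{Main results}
Let $\C_\delta$ be the square grid with vertex set $\delta(1+i)\Z^2$. The centers of its faces are the remaining points of $\delta\Z^2$. A \emph{discrete domain} $\Omega_\delta$ is the interior of a finite union of closed faces, assumed to be connected and simply connected. Spins $\sigma_u=\pm1$ are placed on faces, with Gibbs weight $\exp(\beta\sum_{u\sim u'}\sigma_u\sigma_{u'})$ and $\beta=\frac12\log(1+\sqrt2)$. Under $\E^+_{\Omega_\delta}$ all spins outside $\Omega_\delta$ equal $+1$. Under $\E^\free_{\Omega_\delta}$ only the interactions between faces of $\Omega_\delta$ are kept. A point stands for a face containing it, and for $A=(a_1,\dots,a_n)$ we write $\sigma_A=\sigma_{a_1}\cdots\sigma_{a_n}$.

Let $\Omega$ be a bounded simply connected domain. We say that $\Omega_\delta$ \emph{approximates} $\Omega$ if the $\Omega_\delta$ are uniformly bounded, each compact subset of $\Omega$ lies in $\Omega_\delta$ for small $\delta$, and each point of $\partial\Omega$ is a limit of points of $\partial\Omega_\delta$. This includes the setting of \cite{CHI}, where the boundaries converge in the Hausdorff sense.

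For distinct $a_1,\dots,a_n\in\Omega$, let $\psi_k$ map $\Omega$ conformally onto the unit disc $\D$, with $\psi_k(a_k)=0$. Put $t_{km}=t_{mk}=|\psi_k(a_m)|$ and
\begin{equation}\label{eq:def}
\corr{\sigma_A}^+_\Omega=\prod_{k=1}^n|\psi_k'(a_k)|^{\frac18}\cdot\Bigl(2^{-\frac n2}\!\!\sum_{s\in\{\pm1\}^n}\!\!\Pi_s\Bigr)^{\frac12},\qquad \Pi_s=\prod_{k<m}t_{km}^{\,s_ks_m/2}.
\end{equation}
For $n=2$, also put
\[
\cB_\Omega(a_1,a_2)=\Bigl(\frac{1-t_{12}}{1+t_{12}}\Bigr)^{\frac12},\qquad
\corr{\sigma_{a_1}\sigma_{a_2}}^\free_\Omega=\cB_\Omega(a_1,a_2)\,\corr{\sigma_{a_1}\sigma_{a_2}}^+_\Omega .
\]
These functions are conformally covariant of degree $\frac18$ in each variable. In the upper half-plane, $\psi_k(z)=(z-a_k)/(z-\overline a_k)$, and they become the formulae of \cite{CHI}. Finally, let $\cC=2^{\frac16}e^{\frac32\zeta'(-1)}$.\footnote{This is the value given by Wu's formula and used in \cite{CHI2,CIM}. In the arXiv text of \cite{CHI}, the exponent of $e$ is printed with the opposite sign.}

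\begin{thm}\label{thm:plus}
Let $\Omega_\delta$ approximate a bounded simply connected domain $\Omega$. For every $n\ge1$ and $\epsilon>0$,
\[
\delta^{-\frac n8}\,\E^+_{\Omega_\delta}[\sigma_{a_1}\cdots\sigma_{a_n}]\ \to\ \cC^n\corr{\sigma_{a_1}\cdots\sigma_{a_n}}^+_\Omega\qquad\text{as }\delta\to0,
\]
uniformly over $a_1,\dots,a_n\in\Omega$ at distance at least $\epsilon$ from $\partial\Omega$ and from each other.
\end{thm}

\begin{thm}\label{thm:free}
Under the same assumptions, and with the same uniformity,
\[
\delta^{-\frac14}\,\E^\free_{\Omega_\delta}[\sigma_a\sigma_b]\ \to\ \cC^2\corr{\sigma_a\sigma_b}^\free_\Omega .
\]
\end{thm}

\begin{rem}
These are Theorems~1.1 and~1.2 of \cite{CHI} in full. The method relies on monotonicity and on the square grid. It does not give the convergence of the observables themselves in rough domains, nor the further results of \cite{CHI2,CIM}.
\end{rem}

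\subsection{Key steps in the proof}
Besides classical complex analysis, we use the Griffiths and GHS inequalities, recalled in Section~\ref{sub:notation}, and, as in \cite{CHI}, Wu's asymptotics \cite{MW} for the diagonal correlation in the infinite-volume model:
\begin{equation}\label{eq:wu}
\E_{\C_\delta}[\sigma_a\sigma_{a+2m\delta}]\sim 2^{\frac1{12}}e^{3\zeta'(-1)}m^{-\frac14}=\cC^2(2m)^{-\frac14},\qquad m\to\infty .
\end{equation}

All the analysis takes place on the following surfaces. A \emph{polygon} is a Jordan domain $P$ that is a discrete domain for some mesh $\delta_0$. If $\tau_\delta=\lfloor\delta_0/\delta\rfloor\,\delta/\delta_0$, then $\tau_\delta\to1$ and $P_\delta=\tau_\delta P$ is a discrete domain of mesh $\delta$.

\begin{defn}\label{def:surf}
Let $\Psi$ map $\D$ conformally onto a polygon $P$. Let $B_\delta$ and $B$ be finite Blaschke products of the same positive degree, with $B_\delta\to B$ uniformly on $\overline\D$. Put
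\[
R_\delta=\tau_\delta\Psi\circ B_\delta:\D\to P_\delta,\qquad R=\Psi\circ B,
\]
and assume that the critical values of $R_\delta$ are vertices of $\C_\delta$. The \emph{polygonal surface} $S_\delta$ is the disc $\D$, tiled by the pull-back of the grid under $R_\delta$. The limit surface is $S=(\D,R)$. A configuration of points of $\D$ is \emph{regular} if they are distinct and none lies over a critical value of $R$.
\end{defn}

The polygons $P_\delta$ themselves correspond to $B_\delta(w)=w$. On $S_\delta$, lengths, derivatives and expressions such as $a+\delta$ refer to the \emph{flat coordinate} $z=R_\delta(w)$, and on $S$ to $z=R(w)$. With this convention \eqref{eq:def} defines $\corr{\sigma_A}^+_{S_\delta}$ and $\corr{\sigma_A}^+_S$, and the former converges to the latter. We write $\E^+$ and $\E^\free$ for the Ising model on the faces of $S_\delta$, and $\E^\bullet$ for the model on its \emph{vertices}, with the same $\beta$ and free boundary conditions. The next two statements hold uniformly on compact sets of regular configurations.

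\begin{thm}\label{thm:key}
Let $S_\delta$ be polygonal surfaces. If $A'$ is obtained from $A$ by moving one point to an adjacent face, then
\begin{equation}\label{eq:logder}
\frac{\E^+[\sigma_{A'}]}{\E^+[\sigma_A]}=\frac{\corr{\sigma_{A'}}^+_{S_\delta}}{\corr{\sigma_A}^+_{S_\delta}}+o(\delta).
\end{equation}
Moreover,
\begin{equation}\label{eq:ratio}
\frac{\E^\bullet[\sigma_{a+\delta}\sigma_{b+\delta}]}{\E^+[\sigma_a\sigma_b]}\ \to\ \cB_S(a,b).
\end{equation}
\end{thm}
\begin{proof}
See Section~\ref{sub:key}.
\end{proof}

\begin{cor}\label{cor:surf}
On polygonal surfaces,
\[
\delta^{-\frac n8}\E^+[\sigma_A]\to\cC^n\corr{\sigma_A}^+_S,\qquad
\delta^{-\frac14}\E^\bullet[\sigma_{a+\delta}\sigma_{b+\delta}]\to\cC^2\corr{\sigma_a\sigma_b}^\free_S .
\]
\end{cor}
\begin{proof}
See Section~\ref{sub:norm}.
\end{proof}

Theorems~\ref{thm:plus} and~\ref{thm:free} follow by squeezing $\Omega_\delta$ between two polygonal surfaces, see Section~\ref{sub:rough}.

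\subsection{Organization of the paper}
Section~\ref{sec:main} contains the whole argument except for two computations, Lemma~\ref{lem:kernel} and Proposition~\ref{prop:res}, which are carried out in Section~\ref{sec:proofs}.

\section{Spinors and correlation functions}\label{sec:main}

\subsection{Notation and correlation inequalities}\label{sub:notation}
We fix a family $S_\delta$ and take $\delta$ small. Constants and error terms may depend on this family, on $n$ and on a compact set of regular configurations. The exterior of $S_\delta$ is regarded as a single \emph{outer face} carrying the spin $+1$; the other faces are \emph{inner}. For an edge $e$, let $\sigma_e$ be the product of the two spins that it separates. The following hold on any finite graph with couplings $J_e\ge0$.

\smallskip\noindent
(G1) \emph{Griffiths' inequalities} \cite{Gin}: $\E[\sigma_U\sigma_V]\ge\E[\sigma_U]\E[\sigma_V]\ge0$. Hence correlations increase when we add edges, identify sites, or freeze spins to $+1$. Also,
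\begin{equation}\label{eq:finite}
\E[\sigma_U\sigma_x]\le\frac{\E[\sigma_U\sigma_y]}{\E[\sigma_x\sigma_y]},\qquad
\E[\sigma_U\,|\,\sigma_x=\sigma_y]=\frac{\E[\sigma_U]+\E[\sigma_U\sigma_x\sigma_y]}{1+\E[\sigma_x\sigma_y]}\le\frac{\E[\sigma_U]}{\E[\sigma_x\sigma_y]}.
\end{equation}
In our models, $\E[\sigma_x\sigma_y]\ge(\tanh\beta)^k$ for sites at graph distance $k$.

\smallskip\noindent
(G2) If $|J'_e|\le J_e$ for all $e$, then $|\E_{J'}[\sigma_U]|\le\E_J[\sigma_U]$. Indeed, write a second configuration as $\sigma\tau$, as in \cite{Gin}. Then $\E_J[\sigma_U]\pm\E_{J'}[\sigma_U]$ is a positive multiple of $\sum_\tau(1\pm\tau_U)\sum_\sigma\sigma_U\exp\sum_e(J_e+J'_e\tau_e)\sigma_e\ge0$.

\smallskip\noindent
(GHS) The covariance of two spins is nonincreasing in nonnegative external fields \cite{GHS}. In particular, $\E^+[\sigma_a\sigma_b]-\E^+[\sigma_a]\E^+[\sigma_b]\le\E^\free[\sigma_a\sigma_b]$.

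\smallskip
A \emph{corner} $c=(u,x)$ is a face $u$, possibly the outer one, together with an incident vertex $x$. A shift by $\delta$ exchanges the faces and the vertices of the grid, which has the following consequence.

\begin{lem}\label{lem:shift}
For all inner faces $a,b$ and all corners $(u,x)$, $(u',x')$,
\[
\E^\free[\sigma_a\sigma_b]\le\E^\bullet[\sigma_{a+\delta}\sigma_{b+\delta}],\qquad
\E^\bullet[\sigma_x\sigma_{x'}]\le C\,\E^+[\sigma_u\sigma_{u'}].
\]
\end{lem}
\begin{proof}
Send each inner face $a$ to its rightmost vertex $a+\delta$. Distinct pairs of adjacent faces go to distinct edges, so (G1) gives the first inequality.

For the second, send each vertex $x$ to the face $x+\delta$ on its right, which is the outer face if no inner face lies there. A branch point has several faces on its right, and we first identify them. This takes a bounded number of identifications of faces at graph distance at most $4$, so by \eqref{eq:finite} it multiplies correlations by at most a constant. The resulting model is obtained from the image of the model $\E^\bullet$ by freezing some spins and adding sites and edges. Thus $\E^\bullet[\sigma_x\sigma_{x'}]\le C\,\E^+[\sigma_{x+\delta}\sigma_{x'+\delta}]$. By \eqref{eq:finite}, replacing $x+\delta$ and $x'+\delta$ by $u$ and $u'$ costs another constant factor.
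\end{proof}

\subsection{The discrete spinor}\label{sub:spinor}
The two endpoints and the two faces of an edge $e$ form four corners. Join them into a $4$-cycle, the \emph{quad} of $e$. Each corner lies on two quads, and together the quads form a planar graph $\Upsilon$. Its bounded faces correspond to the edges, the vertices and the inner faces of $S_\delta$.

For a set $M$ of vertices and inner faces, let $\Upsilon[M]$ be the double cover of $\Upsilon$ that branches around every bounded face \emph{except} those in $M$. A \emph{spinor} on $\Upsilon[M]$ is a real function that changes sign between the sheets. A spinor $X$ \emph{propagates} at $e$ if its consecutive values along the lift of the quad of $e$ satisfy
\begin{equation}\label{eq:prop}
X_{j-1}+X_{j+1}=\sqrt2\,X_j;\quad\text{equivalently, }X_j=\re(\alpha e^{i\pi j/4})\text{ for some }\alpha\in\C .
\end{equation}

Fix a vertex $v$ and distinct inner faces $a_2,\dots,a_n$, and put
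\[
M=\{v,a_2,\dots,a_n\},\qquad W(u)=\E^+[\sigma_u\sigma_{a_2}\cdots\sigma_{a_n}]>0 .
\]
For a corner $c=(u,x)$, choose a set of edges $\gamma$ whose boundary modulo $2$ is $v+x$, and define
\[
X(c)=\E^+[\mu_\gamma\,\sigma_u\sigma_{a_2}\cdots\sigma_{a_n}],\qquad \mu_\gamma=\prod_{e\in\gamma}e^{-2\beta\sigma_e}.
\]

\begin{lem}\label{lem:X}
$X$ is a spinor on $\Upsilon[M]$ and propagates at every edge, boundary edges included. One has $|X(u,v)|=W(u)$ and $\E^+[\mu_\gamma]=\E^\bullet[\sigma_v\sigma_x]$. In particular, $|X(a_2,x)|=\E^\bullet[\sigma_v\sigma_x]$ when $n=2$.
\end{lem}
\begin{proof}
Let $\Gamma(\sigma)=\{e:\sigma_e=-1\}$. The Gibbs weight times $\mu_\gamma$ is proportional to $e^{-2\beta|\Gamma(\sigma)\triangle\gamma|}$. Since $e^{-2\beta}=\tanh\beta$, comparison with the high-temperature expansion of $\E^\bullet$ gives $\E^+[\mu_\gamma]=\E^\bullet[\sigma_v\sigma_x]$; this is Kramers--Wannier duality. We also see that changing $\gamma$ by the boundary of a set of inner faces amounts to flipping their spins. So $X(c)$ is defined up to sign, and the choice $\gamma=\varnothing$ gives $|X(u,v)|=W(u)$.

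Continue $X$ along $\Upsilon$ by the following rule. When $x$ moves along an edge $e$, replace $\gamma$ by $\gamma\triangle\{e\}$. When $u$ moves across $e$, keep $\gamma$, and change the sign if $e\in\gamma$. This rule is compatible with the changes of $\gamma$ just described, so it defines a double cover. A turn around a vertex $x$ produces the sign $(-1)^{\deg_\gamma x}$, which is $-1$ unless $x=v$. A turn around an inner face $u$ flips its spin, which produces $-1$ unless $u\in M$. A turn around a quad crosses its edge twice, exactly once with $e\in\gamma$, which produces $-1$. Hence the cover is $\Upsilon[M]$.

Finally, let $e$ join $x$ to $x'$ and separate $u$ from $u'$. Put $\theta=-1$ if $e\in\gamma$ and $\theta=1$ otherwise. As $\cosh2\beta=\sqrt2$ and $\sinh2\beta=1$, we have $\mu_{\gamma\triangle\{e\}}=\mu_\gamma(\sqrt2-\theta\sigma_u\sigma_{u'})$. Therefore $X(u,x')=\sqrt2\,X(u,x)-X(u',x)$, which is \eqref{eq:prop}.
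\end{proof}

\subsection{A uniform bound}
The next proposition is the only a priori estimate in this paper.

\begin{prop}\label{prop:bound}
If $u_0$ is a face incident to $v$, then $\|X\|_\infty\le C\,W(u_0)$.
\end{prop}
\begin{proof}
The factor $\mu_\gamma$ reverses the sign of the couplings on $\gamma$. Applying (G2), then Lemma~\ref{lem:X} and \eqref{eq:finite}, and then Lemma~\ref{lem:shift}, we get
\[
|X(u,x)|\ \le\ \E^+[\mu_\gamma]\,W(u)\ \le\ \frac{\E^\bullet[\sigma_v\sigma_x]}{\E^+[\sigma_{u_0}\sigma_u]}\,W(u_0)\ \le\ C\,W(u_0).\qedhere
\]
\end{proof}

\subsection{Continuous spinors}
A \emph{continuous spinor} is a two-valued holomorphic function $g$ that changes sign around each marked point. It is transferred between the flat coordinate and the disc by the rule $g(z)=\tilde g(w)\,(dw/dz)^{1/2}$. Under this rule, the boundary condition
\begin{equation}\label{eq:bc}
g\sqrt\nu\in\R,\qquad\nu\text{ the outer unit normal},
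\end{equation}
does not depend on the coordinate. In the notation of \eqref{eq:def}, put $\theta_k(z)=(\psi_k(z)/\psi_k(a_1))^{1/2}$ and $Z=\sum_{s:\,s_1=1}\Pi_s$, and define
\begin{equation}\label{eq:f}
f_A(z)=\Bigl(\frac{\psi_1'(z)}{\psi_1(z)}\Bigr)^{\frac12}\cdot\frac1Z\sum_{s:\,s_1=1}\Pi_s\prod_{k=2}^n\theta_k(z)^{s_k}.
\end{equation}
A change of sign of one $\theta_k$ changes the sign of every term, so $f_A$ is a continuous spinor. In the disc it is algebraic and continues analytically across the circle.

\begin{lem}\label{lem:f}
The spinor $f_A$ satisfies \eqref{eq:bc}. Near the marked points,
\begin{align*}
f_A(z)&=(z-a_1)^{-\frac12}+2\cA\,(z-a_1)^{\frac12}+\dots,&&\cA=2\partial_{a_1}\log\corr{\sigma_A}^+,\\
f_A(z)&=i\kappa_k(z-a_k)^{-\frac12}+\dots,&&\kappa_k\in\R,\quad k\ge2,
\end{align*}
where $\partial$ is the Wirtinger derivative. If $n=2$, then $|\kappa_2|=\cB(a_1,a_2)$.
\end{lem}
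\begin{proof}
On the boundary, $\nu\psi_1'/\psi_1>0$, and $|\theta_k|^{s_k}=t_{1k}^{-s_k/2}$ cancels the factor $t_{1k}^{s_k/2}$ of $\Pi_s$. Hence reversing $s_2,\dots,s_n$ conjugates the summand in \eqref{eq:f}. The sum is therefore real, which proves \eqref{eq:bc}.

At $a_k$, only the terms with $s_k=-1$ are singular. For $j\ne1,k$, the modulus $|\theta_j(a_k)|^{s_j}=(t_{jk}/t_{1j})^{s_j/2}$ cancels the factors $t_{1j}^{s_j/2}t_{jk}^{-s_j/2}$ of $\Pi_s$. Reversing all these $s_j$ shows that the coefficient of $\theta_k^{-1}$ in the sum is real at $a_k$. The residue of $\theta_k^{-2}\psi_1'/\psi_1$ at $a_k$ is conformally invariant. Taking $\psi_k(z)=z$ and $\psi_1(z)=(z-t)/(1-tz)$, with $t=t_{1k}$, we find that it equals $-(1-t^2)<0$. Thus $\kappa_k$ is real. For $n=2$ we get $|\kappa_2|=(1-t^2)^{1/2}t^{-1/2}/(t^{1/2}+t^{-1/2})=\cB$.

At $a_1$, the first factor of \eqref{eq:f} is $(z-a_1)^{-1/2}(1+\frac14\frac{\psi_1''}{\psi_1'}(a_1)(z-a_1)+\dots)$. When the first marked point moves to $a$, the number $|\psi_1'(a_1)|$ in \eqref{eq:def} becomes $|\psi_1'(a)|/(1-|\psi_1(a)|^2)$. The $\partial_a$-derivative of its logarithm at $a_1$ is $\frac12\frac{\psi_1''}{\psi_1'}(a_1)$. The second factor of \eqref{eq:f} equals $1$ at $a_1$, and its derivative there is
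\[
\frac1Z\sum_{s:\,s_1=1}\Pi_s\sum_{k=2}^n\frac{s_k}2\,\frac{\psi_k'(a_1)}{\psi_k(a_1)}=2\partial_{a_1}\log Z .
\]
Adding the two contributions and using $\sum_s\Pi_s=2Z$, we obtain $2\cA=4\partial_{a_1}\log\corr{\sigma_A}^+$.
\end{proof}

\subsection{Test functions and a residue formula}\label{sub:test}
Identify an inner corner $c=(u,x)$ with the point $\frac12(u+x)$, and an edge with its midpoint. We \emph{sample} a function $g$ by
\[
[g](c)=\re\bigl(g(c)\sqrt{u-x}\,\bigr).
\]
Along the quad of $e$, the root $\sqrt{u-x}$ turns by $\pi/4$ at each step, while $(c-e)(u-x)$ stays constant. Hence
\begin{equation}\label{eq:affine}
\text{if }g\text{ is complex affine on the four corners of }e\text{, then }[g]\text{ propagates at }e.
\end{equation}
Singularities need an exact lattice model. For $p\in\delta\Z^2$, put $g_p(z)=(z-p)^{-1/2}$ if $p$ is a vertex, and $g_p(z)=i(z-p)^{-1/2}$ if $p$ is a face.

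\begin{lem}\label{lem:kernel}
On the cover $\Upsilon[\{p\}]$ of the corner graph of the full plane, there is a spinor $G_p$ that propagates at every edge, equals $\pm\sqrt{\pi/2}$ at the four corners containing $p$, and satisfies
\[
G_p(c)=[g_p](c)+O\bigl(\delta^{\frac52}|c-p|^{-\frac52}\bigr).
\]
\end{lem}
\begin{proof}
See Section~\ref{sub:kernel}.
\end{proof}

Let $M$ stay in a compact set of regular configurations. Fix $r>0$ so small that the flat discs of radius $3r$ around the points of $M$ are disjoint and avoid the boundary and the points over critical values. Call a continuous spinor $g$ with marked points $M$ \emph{admissible} if it satisfies \eqref{eq:bc}, and if $\tilde g$ continues analytically across the circle to a fixed neighborhood of $\overline\D$ and is uniformly bounded there outside the flat discs of radius $r/2$ around $M$. By \eqref{eq:f}, the spinor $f_A$ and its directional derivatives in $a_1$ are admissible.

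For $q\in M$, let $g^q$ be the sum of the negative powers in the expansion of $g$ in half-integer powers of $z-q$. We write $p\sim q$ if $|p-q|=\delta$; such a pair forms a corner, denoted by $pq$.

\begin{prop}\label{prop:res}
Let $g$ be admissible. Suppose that for each $q\in M$ there are real numbers $\ell_p=O(\delta^{-1})$ such that
\begin{equation}\label{eq:match}
g^q=\ell_qg_q+\sum_{p\sim q}\ell_pg_p+O(\delta)\qquad\text{for }\ \tfrac12r\le|z-q|\le2r .
\end{equation}
Then, for some choice of signs,
\[
\sum_{q\in M}\ \sum_{p\sim q}\pm\,\ell_p\,|X(pq)|=o(1)\cdot\|X\|_\infty .
\]
\end{prop}
\begin{proof}
See Section~\ref{sub:parts}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:key}}\label{sub:key}
By symmetry, we may assume that the first point moves, from a face $u$ to an adjacent face $u'=u+h$. Let $v$ be a common vertex of these faces. Let $g$ be the derivative of $f_{(a_1,a_2,\dots,a_n)}$ with respect to $a_1$, at $a_1=v$, in the direction $ih/\delta$. The boundary condition and the conditions $\kappa_k\in\R$ are real-linear and do not involve $a_1$, so $g$ inherits them. In particular, $g^{a_k}$ is a bounded real multiple of $g_{a_k}$ for $k\ge2$. At $v$, Lemma~\ref{lem:f} gives
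\[
g^v=\frac{ih}{2\delta}(z-v)^{-\frac32}-\frac{i\cA h}{\delta}(z-v)^{-\frac12}.
\]
By Taylor's formula, on the annulus in \eqref{eq:match},
\[
g^v=\delta^{-1}\Bigl(g_{u'}-\bigl(1+\re(\cA h)\bigr)g_u+\im(\cA h)\,g_v\Bigr)+O(\delta).
\]
Propositions~\ref{prop:res} and~\ref{prop:bound} and Lemma~\ref{lem:X} now yield
\[
\pm W(u')=\bigl(1+\re(\cA h)\bigr)W(u)+o(\delta)\,W(u).
\]
The sign is $+$ because $W>0$. Since $\re(\cA h)$ is the derivative of $\log\corr{\sigma_A}^+_{S_\delta}$ in $a_1$ along $h$, this proves \eqref{eq:logder}.

For \eqref{eq:ratio}, take $v=a+\delta$, $M=\{v,b\}$ and $g=f_{(b,v)}$. By Lemma~\ref{lem:f}, on the two annuli we have $g^b=g_{b+\delta}+O(\delta)$ and $g^v=\pm\cB_{S_\delta}(b,v)\,g_a+O(\delta)$. The same three results give
\[
\E^\bullet[\sigma_{a+\delta}\sigma_{b+\delta}]=\bigl(\pm\cB_S(a,b)+o(1)\bigr)\,\E^+[\sigma_a\sigma_b],
\]
and positivity again fixes the sign.\qed

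\subsection{Normalization and the proof of Corollary~\ref{cor:surf}}\label{sub:norm}
Regular configurations form a connected open set. So any two configurations in a compact subset are joined by $O(\delta^{-1})$ single steps within a larger compact subset. Multiplying \eqref{eq:logder} along these steps, we find numbers $\rho_n(\delta)>0$ such that
\[
\E^+[\sigma_A]=(1+o(1))\,\rho_n(\delta)\,\cC^n\delta^{\frac n8}\corr{\sigma_A}^+_S
\]
uniformly on compact sets. Pass to a subsequence along which $\rho_n(\delta)\to\rho_n\in[0,\infty]$ for all $n$. In view of \eqref{eq:ratio}, it suffices to prove that $\rho_n=1$. We use two limits, both immediate from \eqref{eq:def}:
\begin{align}
\corr{\sigma_A\sigma_b}^+\big/\bigl(\corr{\sigma_A}^+\corr{\sigma_b}^+\bigr)&\to1,&\cB(a,b)&\to0&&\text{as }b\to\partial S,\label{eq:far}\\
\epsilon^{\frac k4}\Bigl\langle\prod_{j=1}^k\sigma_{a_j}\sigma_{a_j+\epsilon}\Bigr\rangle^+&\to1,&\cB(a,a+\epsilon)&\to1&&\text{as }\epsilon\downarrow0.\label{eq:near}
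\end{align}
Indeed, in \eqref{eq:far} all the $t_{km}$ involving $b$ tend to $1$. In \eqref{eq:near} the sum over $s$ is dominated by the $2^k$ terms with opposite signs in each pair.

\smallskip\noindent\emph{Close pairs.}
Let the polygon $Q$ be a square, let $a\in Q$, and put $b=a+\epsilon$. By (G1),
\[
\E^\bullet_{Q_\delta}[\sigma_{a+\delta}\sigma_{b+\delta}]\ \le\ \E_{\C_\delta}[\sigma_a\sigma_b]\ \le\ \E^+_{Q_\delta}[\sigma_a\sigma_b].
\]
Let first $\delta\to0$ and then $\epsilon\to0$. By \eqref{eq:ratio} and \eqref{eq:near} applied to $Q$, the ratio of the two outer terms tends to $1$. By \eqref{eq:wu}, both are then asymptotic to $\cC^2(\delta/\epsilon)^{1/4}$.

Now place $k$ disjoint small squares in $S$, away from the branch points, with one such pair in each. Freezing all spins outside the squares and using \eqref{eq:near} gives $\rho_{2k}\le1$. For one square, (G1) also gives $\E^+[\sigma_a\sigma_b]\ge\E^\bullet_{Q_\delta}[\sigma_{a+\delta}\sigma_{b+\delta}]$, whence $\rho_2\ge1$.

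\smallskip\noindent\emph{One point near the boundary.}
By (GHS), Lemma~\ref{lem:shift} and \eqref{eq:ratio},
\[
\E^+[\sigma_a]\E^+[\sigma_b]\ge(1-\cB_S(a,b)+o(1))\,\E^+[\sigma_a\sigma_b].
\]
Letting $\delta\to0$ and then $b\to\partial S$, we obtain from \eqref{eq:far} that $\rho_1^2\ge\rho_2\ge1$. In the same way, $\E^+[\sigma_A\sigma_b]\ge\E^+[\sigma_A]\E^+[\sigma_b]$ gives, inductively, $\rho_{n+1}\ge\rho_n\rho_1$. Thus $1\le\rho_1\le\rho_2\le\cdots$. Since $\rho_{2k}\le1$ for all $k$, every $\rho_n$ equals $1$.\qed

\subsection{From polygonal surfaces to arbitrary domains}\label{sub:rough}
For $w\in\D\setminus\{0\}$, put $m_w(\xi)=(w-\xi)/(1-\overline w\xi)$ and $T_w(\xi)=m_w\bigl(m_{\sqrt w}(\xi)^2\bigr)$. This is a Blaschke product of degree two. It fixes $0$, its only critical value in $\D$ is $w$, and $|T_w'(0)|=2|w|^{1/2}/(1+|w|)<1$.

Let the polygon $Q$ be a square containing a neighborhood of $\overline\Omega$ and of all the $\Omega_\delta$. Fix $o\in\Omega$, and let $\Psi$ map $\D$ conformally onto $Q$ with $\Psi(0)=o$. The following lemma is classical.

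\begin{lem}[Carath\'eodory, Koebe]\label{lem:koebe}
There are $w_1,w_2,\ldots\in\D\setminus\{0\}$ such that the maps $R_j=\Psi\circ T_{w_1}\circ\dots\circ T_{w_j}$ have all their critical values on $\partial\Omega$, and such that the branches $\varphi_j:\Omega\to\D$ of $R_j^{-1}$ with $\varphi_j(o)=0$ converge, locally uniformly and up to rotations, to a conformal map $\varphi$ of $\Omega$ onto $\D$.
\end{lem}
\begin{proof}
Start with $R_0=\Psi$, and let $w_j$ be a point of least modulus on $\partial\varphi_{j-1}(\Omega)$. The new critical value $R_{j-1}(w_j)$ lies on $\partial\Omega$, so $\varphi_j$ exists because $\Omega$ is simply connected. The numbers $|\varphi_j'(o)|=|\varphi_0'(o)|\prod_{i\le j}|T_{w_i}'(0)|^{-1}$ are bounded by the Schwarz lemma, which forces $|w_j|\to1$. Normalize $\varphi(o)=0$. The univalent self-map $\varphi_j\circ\varphi^{-1}$ of $\D$ fixes $0$, and its image contains $|w_{j+1}|\D$. Its derivative at $0$ therefore has modulus at least $|w_{j+1}|$, and every limit of these maps is a rotation.
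\end{proof}

\begin{proof}[\textbf{Proof of Theorems~\ref{thm:plus} and~\ref{thm:free}}]
All limits below are uniform over the compact set of configurations in the statement.

\smallskip\noindent\emph{From inside.}
Exhaust $\Omega$ by polygons $P\Subset\Omega$. For fixed $P$ and small $\delta$, (G1) gives
\[
\E^+_{\Omega_\delta}[\sigma_A]\le\E^+_{P_\delta}[\sigma_A],\qquad
\E^\free_{\Omega_\delta}[\sigma_a\sigma_b]\ge\E^\bullet_{P_\delta}[\sigma_{a+\delta}\sigma_{b+\delta}].
\]
Apply Corollary~\ref{cor:surf}, and then let $P\uparrow\Omega$. By Carath\'eodory's kernel theorem, the continuous correlations of $P$ tend to those of $\Omega$. This proves the upper bound in Theorem~\ref{thm:plus} and the lower bound in Theorem~\ref{thm:free}.

\smallskip\noindent\emph{From outside.}
Fix $j$. We move the critical values of $R_j$ onto $\partial\Omega_\delta$. Put $R^\delta_0=\tau_\delta\Psi$. For $i=1,\dots,j$ in turn, choose vertices $p_i^\delta\in\partial\Omega_\delta$ tending to $R_{i-1}(w_i)\in\partial\Omega$. By Hurwitz's theorem, there are points $w_i^\delta\to w_i$ with $R^\delta_{i-1}(w_i^\delta)=p_i^\delta$. Set $R_i^\delta=R^\delta_{i-1}\circ T_{w_i^\delta}$, with $\sqrt{w_i^\delta}\to\sqrt{w_i}$. The maps $R^\delta_j$ define polygonal surfaces $S_\delta$ with limit $S=(\D,R_j)$, and their critical values are $p_1^\delta,\dots,p_j^\delta$.

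The domain $\Omega_\delta$ is simply connected and contains none of these values. Hence it lifts to $S_\delta$ by the branch $\varphi^\delta$ of $(R_j^\delta)^{-1}$ that sends $\tau_\delta o$ to $0$. Any normal limit of $\varphi^\delta$ is a right inverse of $R_j$ that vanishes at $o$, so $\varphi^\delta\to\varphi_j$ locally uniformly in $\Omega$.

The $+$ model on $\Omega_\delta$ is the $+$ model on $S_\delta$ with the spins outside the lift frozen. The free model on $\Omega_\delta$ is the free model on $S_\delta$ with some edges removed. So, by (G1) and Lemma~\ref{lem:shift},
\[
\E^+_{\Omega_\delta}[\sigma_A]\ge\E^+_{S_\delta}[\sigma_{\varphi^\delta(A)}],\qquad
\E^\free_{\Omega_\delta}[\sigma_a\sigma_b]\le\E^\bullet_{S_\delta}[\sigma_{\varphi^\delta(a)+\delta}\,\sigma_{\varphi^\delta(b)+\delta}].
\]
The configurations $\varphi_j(A)$ are regular, so Corollary~\ref{cor:surf} applies. As $j\to\infty$, Lemma~\ref{lem:koebe} gives
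\[
\corr{\sigma_{\varphi_j(A)}}^+_S=\corr{\sigma_{\varphi_j(A)}}^+_\D\prod_{k=1}^n|\varphi_j'(a_k)|^{\frac18}\ \to\ \corr{\sigma_A}^+_\Omega,
\]
and likewise for the free two-point function. This proves the two remaining bounds.
\end{proof}

\section{Proofs of Lemma~\ref{lem:kernel} and Proposition~\ref{prop:res}}\label{sec:proofs}

\subsection{The full-plane kernel}\label{sub:kernel}
\begin{proof}[\textbf{Proof of Lemma~\ref{lem:kernel}}]
A shift by $\delta$ exchanges vertices and faces and multiplies $\sqrt{u-x}$ by $\pm i$. So we may assume that $p=0$ is a vertex, and that $\delta=1$. Define the discrete exponential on $\Z^2$ by
\[
\cE_\lambda(0)=1,\qquad\cE_\lambda(y+\eta)=\frac{1-\lambda\eta/2}{1+\lambda\eta/2}\,\cE_\lambda(y),\qquad\eta\in\{\pm1,\pm i\}.
\]
For a corner $c=(u,x)$, put $\eta_c=u-x$ and
\[
\cE_\lambda(c)=\tfrac12\bigl(\cE_\lambda(u)+\cE_\lambda(x)\bigr)=\frac{\cE_\lambda(x)}{1+\lambda\eta_c/2}.
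\]
This is a rational function of $\lambda$ that vanishes at infinity, and its poles lie in the half-plane $\re(\lambda c)<0$. For instance, if $c$ is in the closed first quadrant, the poles are $-2$ (when $\re c>0$) and $2i$ (when $\im c>0$). Define
\[
K(c)=\frac1{2\sqrt\pi}\int\cE_\lambda(c)\,\lambda^{-\frac12}d\lambda,\qquad G_0(c)=K(c)\sqrt{\eta_c},
\]
where we integrate from $0$ to $\infty$ along any ray on which $\re(\lambda c)>0$. When $c$ turns once around the origin, so does the ray, and $K$ changes sign. Thus $G_0$ lives on $\Upsilon[\{0\}]$.

The involution $\lambda\mapsto4/\overline\lambda$ preserves each ray and the measure $|d\lambda/\lambda|$. It turns each step factor into minus its conjugate. A vertex $x$ is an even number of steps from $0$, so the involution conjugates $\cE_\lambda(x)$, and hence also $\cE_\lambda(c)\sqrt{\lambda\eta_c}$. Therefore $G_0$ is real, $G_0=[K]$, and
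\begin{equation}\label{eq:half}
G_0(c)=\re\Bigl(\sqrt{\eta_c}\cdot\frac1{\sqrt\pi}\int_{|\lambda|\le2}\cE_\lambda(c)\,\lambda^{-\frac12}d\lambda\Bigr).
\end{equation}

If $e$ is the center of a unit square with lower left point $y$, then at the four corners $c$ of its quad
\[
\cE_\lambda(c)=\frac{\cE_\lambda(y)}{(1+\lambda/2)(1+i\lambda/2)}\,\bigl(1-\lambda(c-e)\bigr).
\]
The ray through $\overline e$ can be used for all four of them. So $K$ is affine on these corners, and $G_0$ propagates by \eqref{eq:affine}. If $x=0$, the ray $\lambda\eta_c>0$ gives
\[
|G_0(c)|=\frac1{2\sqrt\pi}\int_0^\infty\frac{t^{-1/2}dt}{1+t/2}=\sqrt{\pi/2}.
\]

For the asymptotics, by symmetry we take $c$ in the closed first quadrant and use the ray $\arg\lambda=-\pi/4$. Let $|\lambda|\le2$ on this ray and $\eta\in\{1,i\}$. The step factor equals $e^{-\lambda\eta}+O(|\lambda|^3)$ and has modulus at most $e^{-\kappa|\lambda|}$, for an absolute constant $\kappa>0$. The final half-step contributes $(1+\lambda\eta/2)^{-1}=e^{-\lambda\eta/2}+O(|\lambda|^2)$. Telescoping the product, we get
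\[
|\cE_\lambda(c)-e^{-\lambda c}|\le C\bigl(|\lambda|^2+|c||\lambda|^3\bigr)e^{-\kappa|c||\lambda|}.
\]
Insert this in \eqref{eq:half}. The integral of $\pi^{-1/2}e^{-\lambda c}\lambda^{-1/2}$ over the whole ray is $c^{-1/2}$, and its tail is exponentially small. Hence $G_0(c)=\re(c^{-1/2}\sqrt{\eta_c})+O(|c|^{-5/2})$.
\end{proof}

\subsection{Summation by parts}\label{sub:parts}
\begin{proof}[\textbf{Proof of Proposition~\ref{prop:res}}]
Normalize $\|X\|_\infty=1$.

\smallskip\noindent\emph{Step 1: the identity.}
For any spinor $Y$ on $\Upsilon[M]$, the product $XY$ is a function on corners. For an edge $e$, let
\[
\Phi_e(Y)=\sum_{c\text{ in the quad of }e}\pm\,X(c)Y(c),
\]
where the sign is $+$ if $e$ lies to the left of the segment from $x$ to $u$, for $c=(u,x)$, and $-$ otherwise. Each corner occurs in two quads with opposite signs, so
\begin{equation}\label{eq:sum}
\sum_e\Phi_e(Y)=0 .
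\end{equation}
The signs alternate around a quad. If $X_j=\re(\alpha e^{i\pi j/4})$ and $Y_j=\re(\alpha'e^{i\pi j/4})$, then $X_jY_j+X_{j+2}Y_{j+2}=\re(\alpha\overline{\alpha'})$ for every $j$. Hence $\Phi_e(Y)=0$ whenever $Y$ propagates at $e$. In general, $|\Phi_e(Y)|$ is at most four times the uniform distance, on the quad, from $Y$ to a solution of \eqref{eq:prop}.

\smallskip\noindent\emph{Step 2: sampling $g$.}
Let $x$ be a boundary vertex interior to a side of the polygon. The two exterior grid faces at $x$ are $u=x+\delta\nu e^{\pm i\pi/4}$. By \eqref{eq:bc}, the number $\re(g(x)\sqrt{u-x})=\re(g(x)\sqrt{\delta\nu}\,e^{\pm i\pi/8})$ is the same for both. We take it as the value of $[g]$ at the outer corner of $x$.

The result is a spinor on $\Upsilon[M]$. Indeed, $g\sqrt{u-x}=\tilde g\sqrt{(dw/dz)(u-x)}$. The vectors $(dw/dz)(u-x)$ in the disc point away from vertices and towards faces. So they make exactly one turn, positive or negative, around each bounded face of $\Upsilon$, including those at branch points. Their square root therefore changes sign around every such face, while $\tilde g$ changes sign around the points of $M$.

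At an interior edge, compare $g$ with its Taylor polynomial of degree one and use \eqref{eq:affine}. At a boundary edge $e$, compare $g$ with the constant $g(e)$, using for both outer corners the exterior face across $e$. This gives
\begin{equation}\label{eq:taylor}
|\Phi_e([g])|\le\begin{cases}C\delta^{5/2}\sup|g''|,&e\text{ interior},\\ C\delta^{3/2}\sup|g'|,&e\text{ on the boundary},\end{cases}
\end{equation}
where the suprema are over the convex hull of the four points at which $g$ is sampled.

\smallskip\noindent\emph{Step 3: bounds on $g$.}
Let $d=d(z)$ be the distance from $z$ to the set consisting of the endpoints of the sides of $P_\delta$ and the critical values of $R_\delta$. This set has bounded cardinality. Let $\omega(\rho)$ be the supremum of $\diam E$ over $\delta\le\rho$ and over connected sets $E\subset\overline\D$ with $\diam R_\delta(E)\le\rho$. Then $\omega(0+)=0$. Otherwise, since $R_\delta\to R$ uniformly on $\overline\D$, a Hausdorff limit of such sets would be a nondegenerate continuum on which the finite-to-one map $R$ is constant.

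We claim that at points with $d\ge\delta$ that are at distance at least $3r/4$ from $M$,
\begin{equation}\label{eq:cauchy}
|g^{(k)}|\le C\,\omega(d)^{\frac12}\,d^{-\frac12-k},\qquad k=0,1,2 .
\end{equation}
For a small constant $\kappa$, the disc of radius $\kappa d$ around $z$ contains no critical value and meets at most one side of $P_\delta$. The local branch $w(\cdot)$ of $R_\delta^{-1}$ extends, by Schwarz reflection if necessary, to a univalent function on this disc, with oscillation $O(\omega(d))$. For small $\kappa$ and $\delta$, its values stay in the region where $\tilde g$ is bounded. Cauchy's estimate gives $|w'|\le C\omega(d)/d$ on the disc of half the radius. Applying it again to $g=\tilde g(w)\sqrt{w'}$ proves \eqref{eq:cauchy}.

Inside the disc of radius $2r$ around $q\in M$, the function $(z-q)^{-1/2}(g-g^q)$ is holomorphic and uniformly bounded. Hence, at distance at most $3r/2$ from $q$,
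\begin{equation}\label{eq:regular}
|(g-g^q)''|\le C|z-q|^{-\frac32}.
\end{equation}

\smallskip\noindent\emph{Step 4: the test function.}
Near $q\in M$, the cover $\Upsilon[M]$ coincides with $\Upsilon[\{q\}]$. For $p\sim q$, the covers $\Upsilon[\{p\}]$ and $\Upsilon[\{q\}]$ differ by a cut from $p$ to $q$. Draw this cut through one of the two quads of the corner $pq$, say that of the edge $e$. It crosses only the two sides of this quad that meet at $pq$. We can thus regard $G_p$ as a spinor on $\Upsilon[\{q\}]$. It propagates at every edge other than $e$, and it propagates at $e$ once the sign of its value at $pq$ is reversed. So its only nonzero contribution to \eqref{eq:sum} is
\begin{equation}\label{eq:defect}
\Phi_e(G_p)=\pm2\,G_p(pq)X(pq)=\pm\sqrt{2\pi}\,|X(pq)| .
\end{equation}
The kernel $G_q$ contributes nothing. Now define
\[
Y=\begin{cases}
\ell_qG_q+\sum_{p\sim q}\ell_pG_p+[g-g^q]&\text{within distance }r\text{ of }q\in M,\\
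0&\text{where }d\le3\delta,\\
[g]&\text{elsewhere}.
\end{cases}
\]
Apart from the terms \eqref{eq:defect}, the sum \eqref{eq:sum} has four kinds of contributions.
\begin{itemize}
\item \emph{Quads inside the disc around $q$.} By \eqref{eq:taylor} and \eqref{eq:regular}, the function $[g-g^q]$ contributes at most $C\delta^{5/2}\sum_e|e-q|^{-3/2}=O(\delta^{1/2})$.
\item \emph{Quads crossing the circle $|z-q|=r$.} There are $O(\delta^{-1})$ of them. On them $Y=[g]+O(\delta^{3/2})$, by \eqref{eq:match} and Lemma~\ref{lem:kernel}. They contribute $O(\delta^{1/2})$.
\item \emph{Quads having a corner with $d\le3\delta$.} Their number is bounded, and on them $|Y|\le C\omega(5\delta)^{1/2}$ by \eqref{eq:cauchy}.
\item \emph{All other quads.} Among those with $2^m\delta\le d<2^{m+1}\delta$, there are $O(4^m)$ interior ones and $O(2^m)$ on the boundary. By \eqref{eq:taylor} and \eqref{eq:cauchy}, they contribute in total at most
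\[
C\sum_{m\ge1}2^{-m/2}\,\omega(2^{m+2}\delta)^{\frac12},
\]
which tends to $0$ by dominated convergence.
\end{itemize}
Thus \eqref{eq:sum} reads $\sqrt{2\pi}\sum_{q\in M}\sum_{p\sim q}\pm\,\ell_p|X(pq)|=o(1)$, as claimed.
\end{proof}

\end{document}
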